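\documentclass[a4paper,11pt]{amsart}
\usepackage[text={440pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Er}{\mathbb{E}_\rho}
\renewcommand{\Pr}{\mathbb{P}_\rho}
\newcommand{\var}{\mathrm{Var}_\rho}
\newcommand{\cov}{\mathrm{Cov}_\rho}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ab}{\bar{\mathbf{a}}}
\newcommand{\Ea}{\mathcal{E}^{\mathbf{a}}}
\newcommand{\Eb}{\mathcal{E}^{\bar{\mathbf{a}}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}^1}
\newcommand{\G}{\mathsf{G}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Db}{\bar{\mathsf{D}}}
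\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm{d}}

\title[Optimal decay of semigroup]{Optimal decay of semigroup for a non-gradient particle system on continuum configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider interacting diffusions in $\Rd$, reversible for the Poisson measure, whose diffusivity is a measurable function of the nearby particles. The semigroup reduces the variance of any square-integrable function supported in a cube of side $l$ by a factor $C((1+l)/\sqrt t)^d$, with no logarithm and with $C$ independent of the density. We identify the leading term of the variance and bound the remainder by $t^{-1}$ for $d=1$, by $t^{-2}\log t$ for $d=2$, and by $t^{-\frac d2-1}$ for $d\geq3$. None of these rates can be improved. We also determine all the polynomial rates at which a local function can relax.

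\bigskip

\noindent\textsc{MSC 2010:} 82C22, 60K35, 35B27.

\medskip

\noindent\textsc{Keywords:} interacting particle system, relaxation to equilibrium, chaos expansion, homogenization.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast a system of interacting diffusions in $\Rd$, $d\geq1$, relaxes to equilibrium. The model is that of Gu \cite{Gu}, and we describe it briefly before stating the results. A \emph{configuration} is a locally finite sum $\mu=\sum_i\delta_{x_i}$, and $\F_U$ is the $\sigma$-algebra generated by its restriction to $U\subseteq\Rd$. Under $\Pr$ the configuration is a Poisson process of density $\rho\in(0,\infty)$. We fix an $\F_{B_1}$-measurable symmetric matrix $\a_\circ(\mu)$ with $\Id\leq\a_\circ\leq\Lambda\Id$, and set $\a(\mu,x):=\a_\circ(\tau_{-x}\mu)$, where $\tau_{-x}$ translates all particles by $-x$. A particle at $x$ diffuses according to the operator $\nabla\cdot\a(\mu,x)\nabla$. Precisely, the semigroup $P_t$ is the one associated with the Dirichlet form
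\begin{equation}\label{eq:Dirichlet}
\Ea(F,G):=\Er\Big[\int_{\Rd}\nabla F(\mu,x)\cdot\a(\mu,x)\nabla G(\mu,x)\,\d\mu(x)\Big],
\end{equation}
in which $\nabla F(\mu,x)$ is the gradient in the position of the particle at $x$.

We call a real function $u\in L^2(\Pr)$ \emph{local} if it is $\F_{Q_{l_u}}$-measurable for some cube $Q_{l_u}=[-\frac{l_u}2,\frac{l_u}2]^d$, and we write $u_t:=P_tu$. For smooth and bounded local functions, the main theorem of \cite{Gu} is the bound
\begin{equation}\label{eq:Gu}
\var[u_t]\leq C(1+|\log t|)^{C}\Big(\frac{1+l_u}{\sqrt t}\Big)^d\|u\|_{L^\infty}^2,\qquad C=C(d,\Lambda,\rho).
\end{equation}
Our first theorem removes the logarithm, the smoothness, the $L^\infty$ norm and the dependence on $\rho$.

\begin{theorem}[Decay of variance]\label{thm:decay}
There is a constant $C(d,\Lambda)$ such that, for every $\rho>0$, every local function $u$ and every $t>0$,
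\begin{equation}\label{eq:decay}
\var[u_t]\leq C\Big(\frac{1+l_u}{\sqrt t}\Big)^d\var[u].
\end{equation}
\end{theorem}

It is asked in \cite{Gu} whether the constant in the long-time behavior can be identified. The second theorem does so, with the best possible remainder. Let $\ab=\ab(\rho)$ be the bulk diffusion matrix (see Section~\ref{subsec:model}), let $\bar u(\rho):=\Er[u]$, and set
\[
\Psi_t(x):=\frac{\exp(-x\cdot\ab^{-1}x/4t)}{\sqrt{(4\pi t)^d\det\ab}},\qquad
\omega_d(s):=\begin{cases}s^{-1/2}&d=1,\\ s^{-1}\log s&d=2,\\ s^{-1}&d\geq3.\end{cases}
\]

\begin{theorem}[Asymptotics with optimal remainder]\label{thm:sharp}
There is a constant $C(d,\Lambda,\rho)$ such that, for every local function $u$ and every $t\geq2(1+l_u)^2$,
\begin{equation}\label{eq:sharp}
\sup_{x\in\Rd}\big|\cov[\tau_xu,u_t]-\rho\,\bar u'(\rho)^2\,\Psi_t(x)\big|
\leq C\Big(\frac{1+l_u}{\sqrt t}\Big)^d\omega_d\Big(\frac{t}{(1+l_u)^2}\Big)\var[u].
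\end{equation}
In particular,
\begin{equation}\label{eq:sharpvar}
\var[u_t]=\frac{\rho\,\bar u'(\rho)^2}{\sqrt{(8\pi t)^d\det\ab}}+O\big(t^{-\frac d2}\omega_d(t)\big).
\end{equation}
The remainder in \eqref{eq:sharpvar} has exact order $t^{-\frac d2}\omega_d(t)$ for some local function. This holds for every coefficient $\a_\circ$ if $d\neq2$, and for a suitable coefficient if $d=2$.
\end{theorem}

Taking $u=\mu(Q_{l_u})$ with $l_u\geq1$ shows that, in every model, \eqref{eq:decay} is sharp in both $t$ and $l_u$. The third theorem describes what can happen when the leading term vanishes. Let
\[
\Sigma:=\Big\{\frac{nd}2+m:\ n\geq1,\ m\geq0\text{ integers}\Big\}.
\]

\begin{theorem}[Exponents of decay]\label{thm:exponents}
For every local function $u$, either $\var[u_t]$ decays faster than every power of $t$, or there is $\gamma\in\Sigma$ such that $t^\gamma\var[u_t]$ has a limit in $(0,\infty)$. For every coefficient $\a_\circ$, each $\gamma\in\Sigma$ is the exponent of some local function.
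\end{theorem}

\smallskip

Relaxation of conservative dynamics has mostly been studied on the lattice. Bertini and Zegarlinski \cite{BZ} obtained the rate $t^{-d/2}$ for symmetric exclusion. Janvresse, Landim, Quastel and Yau \cite{JLQY} found the leading term for the zero-range process, with remainder $o(t^{-d/2})$. Their method was adapted in \cite{LY,CCR,Gu}, with the loss of a logarithm or of a small power. The result closest to ours is due to Gu and Yang \cite{GY}. For non-gradient exclusion processes, they prove the analogue of \eqref{eq:sharpvar} with a remainder $o(t^{-(d+\delta)/2})$ that depends on $u$, for an unspecified $\delta>0$. For the present model, Giunti, Gu and Mourrat \cite{GGM} proved that finite-volume approximations of $\ab$ converge at some algebraic rate. Gu, Mourrat and Nitzschner \cite{GMN} deduced an algebraic rate, again with an unspecified exponent, for the correlations of linear statistics. Corrections to diffusion of relative size $t^{-d/2}$ and $t^{-1}$ are predicted by fluctuating hydrodynamics; see \cite{MAD}. We know of no earlier proof of the optimal remainder for a non-gradient system, nor of a statement like Theorem~\ref{thm:exponents} for one.

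Three ideas lead to these results. Firstly, we work with the kernels of the chaos expansion, a tool already used for this problem in \cite{BZ,GY}. The localization estimate of \cite{JLQY,Gu} then becomes a weighted estimate in the style of Davies \cite{Davies}, and it confines the rescaled function $u_t$ to a fixed \emph{compact} set. As in \cite{JLQY,Gu} we average over translates of $u$, but compactness lets us use Bessel's inequality in place of entropy. This gives Theorem~\ref{thm:decay}.

Secondly, the map that passes from scale $L$ to scale $2L$ converges in operator norm to an explicit compact operator. The proof uses the theorem of \cite{GGM} and a two-scale expansion, in the spirit of \cite{GMN,GY}, in every chaos. The rate of convergence is poor, but the exponents of decay are read from the spectrum of the limit and do not depend on that rate. This way of arguing is borrowed from the compactness method in homogenization \cite{AL}, from the renormalization of parabolic equations \cite{BKL,GW}, and from Levinson's theorem for difference equations \cite{BL}.

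Finally, the conservation of particles and the reversibility exclude several exponents for the amount by which $u_t$ fails to solve the homogenized heat equation. The correlation function solves the \emph{square} of this equation with a source that is quadratic in that failure, and Theorem~\ref{thm:sharp} follows. We do not treat lattice models, and we do not decide whether a non-constant local function can fall under the first alternative of Theorem~\ref{thm:exponents}.

\smallskip

Section~\ref{sec:pre} sets up the notation and the model. Section~\ref{sec:strategy} states three estimates and derives the theorems from them. The localization estimate is proved in Section~\ref{sec:loc}, and the two others in Section~\ref{sec:tool}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $B_r$ for the ball of radius $r$ about the origin and $Q_r(z):=z+Q_r$. The norm and inner product of $L^2:=L^2(\Pr)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. Scalars are complexified whenever spectral theory requires it.

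\subsubsection{Chaos expansion}
Let $D_xF(\mu):=F(\mu+\delta_x)-F(\mu)$. The \emph{kernels} of $F\in L^2$ are $F^{(0)}:=\Er[F]$ and
\[
F^{(n)}(x_1,\dots,x_n):=\sqrt{\rho^n/n!}\ \Er[D_{x_1}\cdots D_{x_n}F].
\]
We use the following standard facts; see \cite[Chapter 18]{LP}. The map $F\mapsto(F^{(n)})_{n\geq0}$ is unitary from $L^2$ onto $\bigoplus_nL^2_{\mathrm{sym}}(\R^{dn})$. Conditioning on $\F_U$ multiplies $F^{(n)}$ by $\1_{U^n}$. The kernel of order $n-1$ of $\sqrt\rho\,D_xF$ is $\sqrt n\,F^{(n)}(x,\cdot)$. The kernels of a product of functions that depend on disjoint regions are sums of symmetrized tensor products. We identify a symmetric function on $\R^{dn}$ with the element of $L^2$ having it as its only kernel.

\subsubsection{Operators}
The following operators act kernel by kernel.
\begin{itemize}
\item $N$ multiplies $F^{(n)}$ by $n$, and $\Pi_n:=\1_{\{N\leq n\}}$.
\item $R$ multiplies $F^{(n)}$ by $\max_i|x_i|$, and $F^{(0)}$ by $0$. Thus $\1_{\{R\leq s\}}=\Er[\,\cdot\,|\F_{B_s}]$.
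\item $(\tau_hF)^{(n)}(x):=F^{(n)}(x_1-h,\dots,x_n-h)$. We write $\tau_h=e^{-h\cdot\dd}$. The skew-adjoint operator $\dd_i$ is the sum, over the $n$ variables, of the derivatives in direction $\mathbf e_i$.
\item $(S_LF)^{(n)}(x):=L^{nd/2}F^{(n)}(Lx)$. This operator is unitary.
\end{itemize}
Let $X$ be the Hilbert space of centered $F$ with $\|F\|_X:=\|e^RF\|<\infty$. Note that $\|S_LF\|_X=\|e^{R/L}F\|$. For centered $F,G$, the inequality $|x|\leq|x_1-x|+|x_1|$ gives
\begin{equation}\label{eq:offdiag}
|\la\tau_xF,G\ra|\leq e^{-|x|/L}\|e^{R/L}F\|\,\|e^{R/L}G\|.
\end{equation}
The \emph{masses} $\m_n(F):=\int F^{(n)}$, $n\geq1$, are continuous linear forms on $X$. On $\F_{Q_{l_u}}$, the density of $\mathbb P_{\rho'}$ with respect to $\Pr$ has kernels $\sqrt{\rho^n/n!}\,(\rho'/\rho-1)^n\1_{Q_{l_u}^n}$. Hence, for a local function,
\begin{equation}\label{eq:mass}
\m_1(u)=\sqrt\rho\,\bar u'(\rho),\qquad \m_2(u)=\rho\,\bar u''(\rho)/\sqrt2 .
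\end{equation}

\subsubsection{Sobolev space}
For a weight $W=w(R)$ we set $\|W\nabla F\|^2:=\sum_n\|W\nabla F^{(n)}\|^2_{L^2(\R^{dn})}$, where $\nabla$ is the full gradient in $\R^{dn}$. Let $\HH$ be the Hilbert space of $F$ with $\|F\|^2+\|\nabla F\|^2<\infty$. For $F\in\HH$, let $\G_xF\in(L^2)^d$ have the kernels $\sqrt n\,\nabla_xF^{(n)}(x,\cdot)$. By symmetry of the kernels,
\[
\|W\nabla F\|^2=\int_{\Rd}\|w(|x|\vee R)\,\G_xF\|^2\,\d x.
\]

\subsection{Construction of model}\label{subsec:model}
As in \cite{Gu}, the domain of $\Ea$ is the completion, for the norm $(\|F\|^2+\mathcal E^{\Id}(F,F))^{1/2}$, of the smooth bounded local functions for which this norm is finite. Smooth means smooth on $(\Rd)^k$ for each number $k$ of particles. Let $\a_x$ be the operator of multiplication by $\a(\mu+\delta_x,x)$. The next lemma is classical for $\a=\Id$; see \cite{AKR}.

\begin{lemma}
The domain of $\Ea$ is $\HH$, and
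\begin{equation}\label{eq:form}
\Ea(F,G)=\int_{\Rd}\la\a_x\G_xF,\G_xG\ra\,\d x .
\end{equation}
\end{lemma}
\begin{proof}
For a smooth bounded local $F$ we have $\G_xF(\mu)=\sqrt\rho\,\nabla_xD_xF(\mu)=\sqrt\rho\,\nabla F(\mu+\delta_x,x)$. Thus \eqref{eq:form} is the Mecke formula, and the two norms agree. To prove density, take $g\in C_c^\infty(\Rd)$ with $-1\leq g\leq0$, and $s\in[0,1]$. The function $\prod_{x\in\mu}(1+sg(x))$ is smooth, bounded and local, with kernels $e^{s\rho\int g}\sqrt{\rho^n/n!}\,s^ng^{\otimes n}$. If $F$ is orthogonal in $\HH$ to all these functions, expanding in $s$ shows that $F^{(n)}$ is orthogonal to every $g^{\otimes n}$ in $H^1(\R^{dn})$. Polarization gives $F^{(n)}=0$.
\end{proof}

We write $\Ea(F):=\Ea(F,F)$ and $P_t=e^{-tH}$, with $H\geq0$ self-adjoint. The operators $\a_x$ are real and symmetric, and
\begin{equation}\label{eq:axioms}
\Id\leq\a_x\leq\Lambda\Id,\qquad \tau_h\a_x\tau_{-h}=\a_{x+h},\qquad \a_x\text{ commutes with }\1_{\{R\leq s\}}\text{ for }s\geq|x|+1 .
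\end{equation}
In particular $P_t$ commutes with translations.

We next recall the bulk diffusion matrix. Let $\square$ be the open cube of side $\ell=3^m$, $m\geq0$, centered at the origin. The space $\mathscr H^1(\square)$ is the completion, for the norm $(\|F\|^2+\Er\int_\square|\nabla F|^2\d\mu)^{1/2}$, of the functions that are smooth in the particles lying in $\square$. The space $\mathscr H^1_0(\square)$ is the closure of those which are $\F_K$-measurable for a compact $K\subseteq\square$; by truncation it is contained in $\HH$. Symmetric matrices $\ab(\square)$ and $\ab_*(\square)$, lying between $\Id$ and $\Lambda\Id$, are defined by
\begin{align}
p\cdot\ab(\square)p&:=\min_{\phi\in\mathscr H^1_0(\square)}\frac1{\rho|\square|}\Er\Big[\int_\square(p+\nabla\phi)\cdot\a(p+\nabla\phi)\,\d\mu\Big],\label{eq:nu}\\
q\cdot\ab_*^{-1}(\square)q&:=\sup_{F\in\mathscr H^1(\square)}\frac1{\rho|\square|}\Er\Big[\int_\square(2q\cdot\nabla F-\nabla F\cdot\a\nabla F)\,\d\mu\Big].\label{eq:nustar}
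\end{align}
The following is the only result on this model that we use without proof. It is \cite[Theorem 2.1]{GGM} together with the dual bound from its proof, in the form recorded in \cite[Section 2.3]{GMN}.

\begin{theorem}[Giunti--Gu--Mourrat]\label{thm:GGM}
There exist a matrix $\ab$ and constants $\alpha,C>0$, the latter two depending only on $(d,\Lambda,\rho)$, such that $|\ab(\square)-\ab|+|\ab_*(\square)-\ab|\leq C\ell^{-\alpha}$ for every $\ell=3^m$.
\end{theorem}

\subsection{A solvable case}
For the constant coefficient $\ab$, the particles are independent. The semigroup $\bar P_t=e^{-t\bar H}$ convolves $F^{(n)}$ with $\Psi_t^{\otimes n}$, and $S_L\bar P_{tL^2}=\bar P_tS_L$. For $b\geq1$ put $T_b:=S_b\bar P_{b^2-1}$. For $\gamma\in\Sigma$, let $E_\gamma\subseteq X$ be the finite-dimensional space spanned by the kernels
\[
p(\nabla)\Psi_1^{\otimes n},\qquad p\text{ a homogeneous polynomial of degree }m,\quad \tfrac{nd}2+m=\gamma,
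\]
where $p$ is symmetric in its $n$ vector variables.

\begin{lemma}\label{lem:solvable}
We have $T_b=b^{-\gamma}$ on $E_\gamma$. Every generalized eigenvector of $T_2$ in $X$ with a non-zero eigenvalue belongs to one of the spaces $E_\gamma$.
\end{lemma}
\begin{proof}
For $F\in X$, the function $g_n(k):=\exp(\sum_ik_i\cdot\ab k_i)\widehat{F^{(n)}}(k)$ is real analytic on $\R^{dn}$, because $F^{(n)}$ decays exponentially. The operator $T_b$ replaces it with $b^{-nd/2}g_n(k/b)$, and so multiplies its Taylor terms of degree $m$ by $b^{-nd/2-m}$. This proves the first claim. If $(T_2-z)^jF=0$, then only terms with $2^{-nd/2-m}=z$ can be non-zero, which proves the second.
\end{proof}

\section{Strategy of proof}\label{sec:strategy}

\subsection{Outline}
The proofs rest on the three statements below, which are established in Sections~\ref{sec:loc} and~\ref{sec:tool}.

\begin{proposition}[Localization]\label{prop:loc}
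There are constants $L_0\geq1$ and $C$, depending only on $\Lambda$, such that the following holds for $L\geq L_0$.
\begin{enumerate}
\item Let $W=w(R)$, where $\log w$ is bounded and $\frac1L$-Lipschitz, and let $F\in\HH$. Then $W^2F\in\HH$, and there is a real number $q\geq\frac12\|W\nabla F\|^2$ with
\begin{equation}\label{eq:locform}
|\Ea(F,W^2F)-q|\leq\tfrac14q+CL^{-2}\|WF\|^2 .
\end{equation}
\item Let $W=e^{R/L}$ or $W=e^{-R/L}$. For every $F\in L^2$ and $t>0$,
\begin{equation}\label{eq:loc}
\|WP_tF\|+\sqrt t\,\|W\nabla P_tF\|+t\|WHP_tF\|\leq Ce^{Ct/L^2}\|WF\| .
\end{equation}
\end{enumerate}
By scaling, \eqref{eq:loc} holds for $\bar P_t$ and $\bar H$ with every $L>0$.
\end{proposition}

\begin{lemma}[Compactness]\label{lem:compact}
The set $\{F\in\HH:\|e^RF\|+\|\nabla F\|\leq1\}$ is relatively compact in $L^2$. Moreover, for $F\in\HH$,
\begin{equation}\label{eq:hardy}
\|N^{1/4}F\|^2\leq2\|RF\|\,\|\nabla F\|,\qquad \|N^{1/2}e^{R/L}F\|\leq2\|Re^{R/L}\nabla F\|,
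\end{equation}
the second inequality holding whenever $\|e^{2R/L}F\|<\infty$.
\end{lemma}

The passage from scale $L$ to scale $bL$ is described by
\[
T_{L,b}:=S_{bL}P_{(b^2-1)L^2}S_L^{-1},\qquad\text{so that}\qquad S_{bL}P_{(bL)^2}=T_{L,b}\,S_LP_{L^2}.
\]
By \eqref{eq:loc}, these operators are uniformly bounded on $X$ for $L\geq L_0$ and $b\in[1,4]$.

\begin{proposition}[Homogenization]\label{prop:hom}
There are $\theta\in(0,\frac14)$ and $C$, depending only on $(d,\Lambda,\rho)$, such that $\|T_{L,b}-T_b\|_{X\to X}\leq CL^{-\theta}$ for all $L\geq L_0$ and $b\in[2,4]$.
\end{proposition}

The first theorem needs only localization and compactness.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
In this proof the constants do not depend on $\rho$.

\textit{Step 1: Setting up.} Assume that $\Er[u]=0$ and $\|u\|=1$. Put $l:=L_0(1+l_u)$, and $M(L):=\|e^{R/L}u_{L^2}\|$ for $L\geq l$. By \eqref{eq:loc}, we have $M(l)\leq C$ and
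\begin{equation}\label{eq:step1}
\|e^{R/L}u_{4L^2}\|+L\|\nabla u_{4L^2}\|\leq CM(L).
\end{equation}

\textit{Step 2: Bessel's inequality.} Let $\ep>0$. Lemma~\ref{lem:compact} provides orthonormal vectors $f_1,\dots,f_J$, with $J=J(d,\ep)$, such that
\[
\|F\|\leq\ep\big(\|e^RF\|+\|\nabla F\|\big)+\Big(\sum_{j\leq J}|\la F,f_j\ra|^2\Big)^{1/2}.
\]
We apply this to $F=S_L\tau_zu_{4L^2}$, for each of the at least $c(L/l)^d$ points $z\in l\mathbb Z^d\cap Q_L$. All these functions have norm $\|u_{4L^2}\|$, and the first term on the right is at most $C\ep M(L)$ by \eqref{eq:step1}. The translates $\tau_zu$ are centered and independent, hence orthonormal. Therefore, for each $j$,
\[
\sum_z|\la S_L\tau_zu_{4L^2},f_j\ra|^2=\sum_z|\la\tau_zu,P_{4L^2}S_L^{-1}f_j\ra|^2\leq1 .
\]
Averaging over $z$ yields
\begin{equation}\label{eq:step2}
\|u_{4L^2}\|\leq C\ep M(L)+C\sqrt J\,(l/L)^{d/2}.
\end{equation}

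\textit{Step 3: Iteration.} By the Cauchy--Schwarz inequality, $M(2L)^2\leq\|e^{R/L}u_{4L^2}\|\,\|u_{4L^2}\|$. Inserting \eqref{eq:step1} and \eqref{eq:step2}, and using Young's inequality, we get
\[
M(2L)\leq C\sqrt\ep\,M(L)+C_\ep(l/L)^{d/2}.
\]
Fix $\ep$ with $C\sqrt\ep\leq2^{-d/2-1}$. By induction, $M(2^jl)\leq C2^{-jd/2}$ for all $j\geq0$. Since $\|u_t\|$ is non-increasing and at most $1$, this proves \eqref{eq:decay}.
\end{proof}

\subsection{Order and profile of a trajectory}\label{subsec:order}
To make the estimates uniform in $l_u$, we take $l=L_0(1+l_u)$ as the unit of length. That is, we replace $H$, $\a_x$ and $u$ with $l^2S_lHS_l^{-1}$, $S_l\a_{lx}S_l^{-1}$ and $S_lu$. Then \eqref{eq:form} and \eqref{eq:axioms} remain true and $\bar H$ is unchanged. Propositions~\ref{prop:loc} and~\ref{prop:hom} now hold for all $L\geq1$, with the same constants. A centered $u$ satisfies $\|u\|_X\leq C\|u\|$. For statements whose constants may depend on $u$, this change of units is immaterial.

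A \emph{trajectory} is a family $F=(F_t)_{t\geq t_0}$ of centered functions with $F_{t+s}=P_sF_t$. We write $F\in\OO_\gamma$, and say that $F$ has \emph{order} $\gamma$, if
\[
\|S_LF_{L^2}\|_X\leq CL^{-\gamma}\qquad\text{for all }L\geq C.
\]
In what follows, the constants in a conclusion depend only on $(d,\Lambda,\rho)$, on the orders involved, and on the constants in the hypotheses.

\begin{proposition}\label{prop:profile}
Let $F\in\OO_{\gamma_0}$ with $\gamma_0\in\R$, and let $\gamma$ be the smallest element of $\Sigma\cap[\gamma_0,\infty)$. Then $F\in\OO_\gamma$, and there is $\sigma\in E_\gamma$ such that
\begin{equation}\label{eq:profile}
\|L^\gamma S_LF_{L^2}-\sigma\|_X\leq CL^{-\theta}\qquad\text{for all }L\geq C.
\end{equation}
\end{proposition}

We call $\sigma$ the \emph{profile} of $F$ at order $\gamma$. Two consequences will be used repeatedly.
\begin{itemize}
\item If the profile vanishes, then $F\in\OO_{\gamma+\theta}$, so the order of $F$ improves to the next element of $\Sigma$.
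\item If $F_0\in X$, then $(P_tF_0)_t\in\OO_{d/2}$. Indeed, it has some negative order because the operators $T_{L,b}$ are uniformly bounded.
\end{itemize}

\begin{proof}
Let $T:=T_2$. By \eqref{eq:loc} for $\bar P_t$, we have $\|e^{2R}TG\|+\|e^{2R}\nabla TG\|\leq C\|G\|_X$. Lemma~\ref{lem:compact}, applied to $e^RTG$, shows that $T$ is compact on $X$. By Lemma~\ref{lem:solvable}, its non-zero spectrum is $\{2^{-\beta}:\beta\in\Sigma\}$, and the Riesz projection $\pi_\beta$ has range $E_\beta$.

Let $L_j:=2^jL_*$, with $L_*$ the threshold in the hypothesis, and let $v_j:=S_{L_j}F_{L_j^2}$. Proposition~\ref{prop:hom} gives
\[
v_{j+1}=Tv_j+r_j,\qquad \|r_j\|_X\leq C2^{-(\gamma_0+\theta)j}.
\]
Choose $\gamma_1\in[\gamma_0+\frac\theta2,\gamma_0+\theta]\setminus\Sigma$. For $\beta\in\Sigma$ with $\beta<\gamma_1$, the sequence $2^{\beta j}\pi_\beta v_j$ has increments $2^{\beta(j+1)}\pi_\beta r_j$. It therefore converges to some $\sigma_\beta\in E_\beta$, with error $C2^{(\beta-\gamma_1)j}$. If $\beta<\gamma_0$, the hypothesis forces $\sigma_\beta=0$. On the range of $1-\sum_{\beta<\gamma_1}\pi_\beta$, the spectral radius of $T$ is smaller than $2^{-\gamma_1}$, so that component of $v_j$ is $O(2^{-\gamma_1j})$. Altogether,
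\[
\Big\|v_j-\sum_{\beta\in\Sigma\cap[\gamma_0,\gamma_1)}2^{-\beta j}\sigma_\beta\Big\|_X\leq C2^{-\gamma_1j}.
\]
If the sum is empty, we repeat the argument with $\gamma_1$ in place of $\gamma_0$. After finitely many repetitions we obtain $\|v_j\|_X\leq C2^{-\gamma j}$. Since $\Sigma\subseteq\frac12\mathbb N$, we may then take $\gamma_0=\gamma$ and $\gamma_1=\gamma+\theta$, which gives \eqref{eq:profile} for $L=L_j$. For $L=bL_j$ with $b\in[2,4]$, apply $b^\gamma T_{L_j,b}$, and use Proposition~\ref{prop:hom} and $b^\gamma T_b\sigma=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Let $u$ be centered. If $(u_t)$ has every order, the first alternative holds. Otherwise, let $\gamma$ be its largest order in $\Sigma$. Its profile $\sigma$ at this order is non-zero, and $t^\gamma\|u_t\|^2\to\|\sigma\|^2$.

Conversely, fix $\gamma\in\Sigma$ and $\sigma\in E_\gamma\setminus\{0\}$. Let $\pi:=\sum_{\beta\leq\gamma}\pi_\beta$. For $k\geq0$ we have $\|T^{-k}\pi\|\leq C2^{\gamma k}$ and $\|T^k(1-\pi)\|\leq C2^{-(\gamma+1/4)k}$. With $L_j=2^jL_*$ and $r_k:=(T_{L_k,2}-T)v_k$, consider the equation
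\[
v_j=2^{-\gamma j}\sigma+\sum_{0\leq k<j}T^{j-1-k}(1-\pi)r_k-\sum_{k\geq j}T^{j-1-k}\pi r_k,\qquad j\geq0.
\]
Both sums are bounded by $CL_*^{-\theta}2^{-(\gamma+\theta)j}\sup_k2^{\gamma k}\|v_k\|_X$. For $L_*$ large, the contraction principle gives a solution. It satisfies $v_{j+1}=T_{L_j,2}v_j$ and $2^{\gamma j}v_j\to\sigma$.

For $\beta\in\Sigma$, let $Z_\beta$ be the space of $v\in X$ such that the trajectory $(P_{t-L_*^2}S_{L_*}^{-1}v)_t$ has order $\beta$. We have $Z_{d/2}=X$. By Proposition~\ref{prop:profile} and induction, the profile is a bounded linear map $Z_\beta\to E_\beta$ whose kernel is the next space in the sequence. Hence $Z_\gamma$ is closed and of finite codimension, and we have just seen that the profile map does not vanish on it. A dense subspace meets a closed subspace of finite codimension in a dense set. So some $v\in Z_\gamma$ with non-zero profile depends only on a bounded region. The real or the imaginary part of $S_{L_*}^{-1}v$ is the required local function.
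\end{proof}

We record how orders and profiles behave under differentiation.

\begin{lemma}\label{lem:calculus}
Let $\gamma\in\Sigma$, and let $F\in\OO_\gamma$ have profile $\sigma$.
\begin{enumerate}
\item $\dd_iF\in\OO_{\gamma+1}$ with profile $\dd_i\sigma$, and $HF\in\OO_{\gamma+2}$ with profile $\bar H\sigma$.
\item If $\|e^{R/L}G\|<\infty$ for some $L\geq1$, then $\m_n(P_tG)=\m_n(G)$. In particular $\m_n(F):=\m_n(F_t)$ does not depend on $t$ for large $t$. Moreover $\m_n(\dd_iF)=0$, and
\begin{equation}\label{eq:massprofile}
\sigma^{(n)}=\m_n(F)\,\Psi_1^{\otimes n}\qquad\text{if }\gamma=nd/2.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t=L^2$. Applying \eqref{eq:loc} at scale $L/2$, starting from time $t/4$, gives
\[
\|e^{2R/L}F_{t/2}\|+L\|e^{2R/L}\nabla F_{t/2}\|+L^2\|e^{2R/L}HF_t\|\leq CL^{-\gamma}.
\]
Thus $HF\in\OO_{\gamma+2}$, and $\|N^{1/2}e^{R/L}F_{t/2}\|\leq CL^{-\gamma}$ by \eqref{eq:hardy}. A kernel $f$ of order $n$ satisfies $|\dd_if|\leq\sqrt n|\nabla f|$. So for $G$ in the domain of $\dd_i$, by \eqref{eq:loc} with the decreasing weight,
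\[
|\la F_t,\dd_iG\ra|=|\la F_{t/2},\dd_iP_{t/2}G\ra|\leq CL^{-\gamma}\|e^{-R/L}\nabla P_{t/2}G\|\leq CL^{-\gamma-1}\|e^{-R/L}G\|.
\]
Hence $F_t$ is in the domain of $\dd_i$, and $\dd_iF\in\OO_{\gamma+1}$. The profile is $\dd_i\sigma$ because $LS_L\dd_i=\dd_iS_L$ and $\dd_i$ is closed.

Let $\sigma'$ be the profile of $HF$. By \eqref{eq:profile} and Lemma~\ref{lem:solvable}, we have the convergence in $L^2$
\[
L^\gamma S_LF_{(1+s)L^2}\to\bar P_s\sigma,\qquad L^{\gamma+2}S_LHF_{(1+s)L^2}\to\bar P_s\sigma',
\]
uniformly for $s\in[0,1]$. As $\partial_tF=-HF$, we get $\sigma-\bar P_s\sigma=\int_0^s\bar P_r\sigma'\,\d r$, that is, $\sigma'=\bar H\sigma$.

(2) Fix $\chi\in C_c^\infty(\Rd)$ equal to $1$ on $B_1$, and put $\chi_r:=\chi(\cdot/r)^{\otimes n}$. Then $\G_x\chi_r=0$ for $|x|<r$, so for $r\geq1$ and $G\in\HH$,
\begin{equation}\label{eq:cutoff}
|\Ea(G,\chi_r)|\leq C_n\,r^{nd/2}e^{-r/L}\|e^{R/L}\nabla G\|.
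\end{equation}
By \eqref{eq:loc}, $\la G-P_tG,\chi_r\ra=\int_0^t\Ea(P_sG,\chi_r)\,\d s$ tends to $0$ as $r\to\infty$. So the masses are conserved. Likewise $\la\dd_iF_t,\chi_r\ra=-\la F_t,\dd_i\chi_r\ra\to0$. Finally, if $\gamma=nd/2$, then $\sigma^{(n)}$ is a multiple of $\Psi_1^{\otimes n}$, and $\m_n(L^\gamma S_LF_{L^2})=\m_n(F)$.
\end{proof}

\subsection{Error in the heat equation}
Let $\Db:=-\sum_{i,k}\ab_{ik}\dd_i\dd_k$. This operator agrees with $\bar H$ on the first chaos, but unlike $\bar H$ it commutes with $P_t$. The next proposition is a quantitative form of the Boltzmann--Gibbs principle.

\begin{proposition}\label{prop:BG}
Let $\kappa:=\min\{2,\frac d2\}$. If $F\in\OO_{d/2}$ is real, then $(H-\Db)F\in\OO_{\frac d2+2+\kappa}$.
\end{proposition}
\begin{proof}
\textit{Step 1: Density and current.} Fix a real $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, viewed as an element of the first chaos. Let $\lambda$ exceed by $1$ the constant in \eqref{eq:locform}. For $\varphi\in C_c^\infty(\Rd)$, the Lax--Milgram lemma defines a centered function $j_i[\varphi]\in\HH$ by
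\begin{equation}\label{eq:current}
\lambda\la j_i[\varphi],G\ra+\Ea(j_i[\varphi],G)=\int\varphi(x)\la\a_x\mathbf e_i,\G_xG\ra\,\d x\qquad\text{for all }G\in\HH.
\end{equation}
Write $j_i:=j_i[\eta]$, so that $\|j_i\|+\|\nabla j_i\|\leq C$. For $|x|\leq1$ we have $\a_x\mathbf e_i=\1_{\{R\leq2\}}\a_x\mathbf e_i$. Hence, if $\varphi=\eta$ and $G=e^{2(R\wedge r)}j_i$, the right side of \eqref{eq:current} is bounded uniformly in $r$. Using \eqref{eq:locform} and letting $r\to\infty$, we find $\|e^Rj_i\|+\|e^R\nabla j_i\|\leq C$. Taking $G=\chi_r$ instead, the right side vanishes, and \eqref{eq:cutoff} shows that $\m_n(j_i)=0$ for every $n$.

By stationarity, $\dd_ij_i=j_i[\partial_i\eta]$. Since $\G_x\eta=\nabla\eta(x)$, summing \eqref{eq:current} over $i$ gives $\sum_i\dd_ij_i=\eta-\lambda(\lambda+H)^{-1}\eta$. Define the real trajectories
\[
Y_t:=P_t\Big(\eta-\sum_i\dd_ij_i\Big)=\lambda P_t(\lambda+H)^{-1}\eta,\qquad J^i_t:=\lambda P_tj_i .
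\]
They belong to $\OO_{d/2}$ and satisfy the continuity equation
\begin{equation}\label{eq:continuity}
HY=\sum_i\dd_iJ^i .
\end{equation}
By Lemma~\ref{lem:calculus}, all masses of $J^i$ vanish, $\m_n(Y)=0$ for $n\geq2$, and $Y$ has profile $\Psi_1$.

\textit{Step 2: Expansion in derivatives of the density.} We claim that for real $F\in\OO_{d/2}$ there is a real polynomial $p$, with bounded degree and coefficients, such that
\begin{equation}\label{eq:expansion}
F-p(\dd)Y\in\OO_d,\qquad\text{and even}\qquad F-p(\dd)Y\in\OO_{d+1}\ \text{ if }\m_n(F)=0\text{ for all }n\geq2.
\end{equation}
Indeed, for $\gamma<d$ the space $E_\gamma$ lies in the first chaos. A profile at such an order has the form $p_\gamma(\nabla)\Psi_1$, which is also the profile of $p_\gamma(\dd)Y$. Subtracting this trajectory improves the order, and finitely many subtractions lead to $\OO_d$. They do not change the masses $\m_n$ with $n\geq2$. For $\gamma<d+1$, an element of $E_\gamma$ can have a component in a chaos $n\geq2$ only if $\gamma=nd/2$. If $\m_n(F)=0$, this component vanishes by \eqref{eq:massprofile}, and the procedure continues up to order $d+1$.

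\textit{Step 3: The equation for the density.} Apply the second part of \eqref{eq:expansion} to each $J^i$. By \eqref{eq:continuity} and Lemma~\ref{lem:calculus}, there are real homogeneous polynomials $q_m$ of degree $m$, finitely many of them non-zero, with
\[
HY-\sum_{m\geq1}q_m(\dd)Y\in\OO_{d+2}.
\]
We know that $HY\in\OO_{d/2+2}$ has profile $\bar H\Psi_1$, and $\frac d2+2<d+2$. Comparing profiles gives first $q_1=0$ and then $q_2(\dd)=\Db$.

Suppose that $d\geq3$, so that $\frac d2+3<d+2$. Then $(H-\Db)Y$ has order $\frac d2+3$ and profile $q_3(\nabla)\Psi_1$. The function $x\mapsto\la\tau_xY_t,(H-\Db)Y_t\ra$ is even, because $Y_t$ is real and $H-\Db$ is symmetric and commutes with translations. After rescaling, it converges to
\[
\la\tau_x\Psi_1,q_3(\nabla)\Psi_1\ra=q_3(\nabla)\Psi_2(x),
\]
which is odd. Hence $q_3=0$. If $d\leq2$, then $q_3(\dd)Y\in\OO_{d+2}$ anyway. Since $\min\{\frac d2+4,d+2\}=\frac d2+2+\kappa$, in every dimension $(H-\Db)Y\in\OO_{\frac d2+2+\kappa}$.

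\textit{Step 4: General trajectories.} Write $F=p(\dd)Y+F'$ with $F'\in\OO_d$, by \eqref{eq:expansion}. Then
\[
(H-\Db)F=p(\dd)(H-\Db)Y+(H-\Db)F'.
\]
The first term is controlled by Step~3, and the second belongs to $\OO_{d+2}$ by Lemma~\ref{lem:calculus}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sharp} and \eqref{eq:sharpvar}]
\textit{Step 1: Setting up.} Let $u$ be centered with $\|u\|=1$, and keep the units of Section~\ref{subsec:order}. Put
\[
\Gamma(t,x):=\la\tau_xu,u_t\ra=\la\tau_xu_{t/2},u_{t/2}\ra,
\]
which is even in $x$. By \eqref{eq:mass} and scaling, it suffices to prove
\begin{equation}\label{eq:goal}
\sup_x|\Gamma(t,x)-\m_1(u)^2\Psi_t(x)|\leq Ct^{-d/2}\omega_d(t)\qquad\text{for }t\geq C.
\end{equation}
For the remaining times, \eqref{eq:sharp} follows from $|\Gamma|\leq1$ and $|\m_1(u)|\leq C$. Also, \eqref{eq:sharpvar} is \eqref{eq:sharp} at time $2t$ and $x=0$. By \eqref{eq:massprofile}, the profile of $(u_t)$ at order $\frac d2$ is $\m_1(u)\Psi_1$. Hence
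\begin{equation}\label{eq:leading}
t^{d/2}\Gamma(t,\sqrt t\,y)\to\m_1(u)^2\Psi_1(y)\qquad\text{as }t\to\infty.
\end{equation}

\textit{Step 2: The squared heat equation.} Let $r_t:=(H-\Db)u_t$. Since $H-\Db$ is symmetric and commutes with $P_t$ and $\tau_x$, for $t\geq t_0=C$ we have
\begin{equation}\label{eq:square}
(\partial_t-\nabla\cdot\ab\nabla)^2\Gamma(t,x)=\la\tau_xr_{t/2},r_{t/2}\ra .
\end{equation}
Take a smooth function $\zeta(t)$, equal to $0$ for $t\leq t_0$ and to $1$ for $t\geq2t_0$, and let $h:=(\partial_t-\nabla\cdot\ab\nabla)^2(\zeta\Gamma)$. This function is even in space and vanishes for $t\leq t_0$. Proposition~\ref{prop:BG}, Lemma~\ref{lem:calculus} and \eqref{eq:offdiag} give
\begin{equation}\label{eq:h}
|h(s,y)|\leq Cs^{-\frac d2-2-\kappa}e^{-|y|/\sqrt s}.
\end{equation}
With $K(t,x):=t\Psi_t(x)$, two applications of Duhamel's formula give, for $t\geq4t_0$,
\begin{equation}\label{eq:duhamel}
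\Gamma(t,x)=\int_{t_0}^t\int_{\Rd}K(t-s,x-y)h(s,y)\,\d y\,\d s .
\end{equation}

\textit{Step 3: Taylor expansion.} Since $\int K(t-s,y)\,\d y\leq t$, the times $s\geq t/2$ contribute $O(t^{-d/2-\kappa})$. For $s\leq t/2$ we may replace $K(t-s,x-y)$ with its even part in $y$. Uniformly in $x$ and $y$, this part equals
\begin{equation}\label{eq:taylor}
K(t,x)-s\,\partial_tK(t,x)+\tfrac12\,y\cdot\nabla^2K(t,x)y+O\big((s^2+|y|^4)\,t^{-\frac d2-1}\big).
\end{equation}
By \eqref{eq:h}, the last term contributes at most $Ct^{-d/2-1}\int_1^ts^{-\kappa}\,\d s\leq Ct^{-d/2}\omega_d(t)$. In the other three terms we extend the integral to all $s\geq t_0$, at a cost $O(t^{-d/2-\kappa})$. As $t^{-\kappa}\leq C\omega_d(t)$, there are numbers $b_0,b_1$ and a matrix $b_2$ such that
\[
\Gamma=b_0K+\big(b_1\partial_tK+b_2:\nabla^2K\big)+O\big(t^{-d/2}\omega_d(t)\big).
\]
Evaluate this at $x=\sqrt t\,y$ and multiply by $t^{d/2}$. The first term becomes $b_0t\Psi_1(y)$, and the bracket becomes independent of $t$. By \eqref{eq:leading}, $b_0=0$ and the bracket equals $\m_1(u)^2\Psi_t(x)$. This is \eqref{eq:goal}.
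\end{proof}

\subsection{Optimality of the remainder}
We now finish the proof of Theorem~\ref{thm:sharp}. Constants may depend on $u$ here, so we return to the original units. The function $\eta$ is as in the proof of Proposition~\ref{prop:BG}.

\textit{Case $d\geq3$.} The local function $u=\dd_1\eta$ has $\bar u'(\rho)=0$. By Lemma~\ref{lem:calculus}, its trajectory has order $\frac d2+1$ and profile $\partial_1\Psi_1\neq0$. So $\var[u_t]\sim ct^{-d/2-1}$ with $c>0$.

\textit{Case $d=1$.} Take $u$ with $\bar u'(\rho)=0\neq\bar u''(\rho)$, for instance $u=\eta\otimes\eta$. Its trajectory has order $1$, and $E_1$ is spanned by $\Psi_1^{\otimes2}$. By \eqref{eq:massprofile} and \eqref{eq:mass},
\[
\var[u_t]\sim\frac{\rho^2\,\bar u''(\rho)^2}{16\pi\ab\,t}.
\]

\textit{Case $d=2$.} Fix $g\in C_c^\infty(B_{1/2})$ with $0\leq g\leq1$ and $g_0:=\int g>0$. Define
\[
\Theta_z(\mu):=\prod_{y\in\mu}(1-g(y-z)),\qquad \a(\mu+\delta_x,x):=\Big(1+\int g(x-z)\Theta_z(\mu)\,\d z\Big)\Id .
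\]
This is an admissible coefficient. Let $u:=\int\eta\,\d\mu-\rho$. The Mecke formula and an integration by parts give
\[
-Hu=\int\Delta\eta\,\d\mu+\iint\Theta_z(\mu-\delta_x)\big(g(x-z)\Delta\eta(x)+\nabla g(x-z)\cdot\nabla\eta(x)\big)\,\d z\,\d\mu(x).
\]
Split $\nabla\eta(x)$ into $\nabla\eta(z)$ and $\nabla\eta(x)-\nabla\eta(z)$. Since $\nabla_z\Theta_z=\int\Theta_z(\mu-\delta_x)\nabla g(x-z)\,\d\mu(x)$, the first part contributes $-\int\Theta_z\Delta\eta(z)\,\d z$. Therefore $-Hu=\sum_{i,k}\dd_i\dd_kA_{ik}$, for the local functions
\begin{multline*}
A_{ik}:=\delta_{ik}\Big(\int\eta\,\d\mu-\int\Theta_z\eta(z)\,\d z\Big)\\
+\iint\Theta_z(\mu-\delta_x)\Big(\delta_{ik}g(x-z)\eta(x)+\partial_ig(x-z)(x-z)_k\int_0^1\eta(z+s(x-z))\,\d s\Big)\d z\,\d\mu(x).
\end{multline*}
The last integral has mean zero at every density, because $\int y_k\partial_ig(y)\,\d y=-\delta_{ik}g_0$. Thus $\Er[A_{ik}]=\delta_{ik}\psi(\rho)$, where $\psi(\rho):=\rho-e^{-g_0\rho}$.

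Let $A'_{ik}:=A_{ik}-\delta_{ik}(\psi(\rho)+\psi'(\rho)u)$. By \eqref{eq:mass}, $\m_1(A'_{ik})=0$ and $\m_2(A'_{ik})=c_0\delta_{ik}$, with $c_0=\rho\psi''(\rho)/\sqrt2\neq0$. So the trajectory of $A'_{ik}$ has order $2$. Its profile is $c_0\delta_{ik}\Psi_1^{\otimes2}$ plus a first derivative of $\Psi_1$. In the identity
\[
Hu+\psi'(\rho)\sum_i\dd_i^2u=-\sum_{i,k}\dd_i\dd_kA'_{ik},
\]
the right side generates a trajectory of order $4$. Comparing profiles at order $3$ shows that $\ab=\psi'(\rho)\Id$, so the left side is $(H-\Db)u$. By \eqref{eq:square}, for $s\geq2t_0$,
\[
h=\sum_{i,k,j,m}\partial_i\partial_k\partial_j\partial_mh_{ikjm},\qquad h_{ikjm}(s,y):=\la\tau_yP_{s/2}A'_{ik},P_{s/2}A'_{jm}\ra .
\]
By \eqref{eq:offdiag}, $|h_{ikjm}(s,y)|\leq Cs^{-2}e^{-|y|/\sqrt s}$. By \eqref{eq:profile} and dominated convergence,
\[
s\int h_{ikjm}(s,y)\,\d y\to c_1\delta_{ik}\delta_{jm},\qquad c_1>0,
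\]
since the first-chaos parts of the profiles have integral zero.

Now use \eqref{eq:duhamel} at $x=0$. The times $s\geq t/2$ contribute $O(t^{-2})$. By \eqref{eq:taylor}, the times $s\leq2t_0$ contribute $\beta_0+\beta_1t^{-1}+O(t^{-2})$ for some constants $\beta_0,\beta_1$. For the other times, move the four derivatives onto $K$, and use
\[
|\nabla^4K(t-s,-y)-\nabla^4K(t,0)|\leq Ct^{-2}\big(s/t+|y|/\sqrt t\big).
\]
These times contribute $c_1\Delta^2K(t,0)\log t+o(t^{-2}\log t)$, and $\Delta^2K(t,0)$ is a positive multiple of $t^{-2}$. By \eqref{eq:leading}, $\beta_0+\beta_1t^{-1}=\rho\Psi_t(0)$. We conclude that
\[
\var[u_t]-\rho\Psi_{2t}(0)\sim c\,t^{-2}\log t,\qquad c>0.
\]
This completes the proof of Theorem~\ref{thm:sharp}.\qed

\section{Localization estimate}\label{sec:loc}

The weight $w(R)$ is a superposition of conditional expectations, as is the multiscale functional of \cite{JLQY,Gu}. In terms of kernels it is multiplication by a Lipschitz function, so no regularization is needed.

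\begin{proof}[Proof of Proposition~\ref{prop:loc}]
We take $L_0:=24\Lambda$.

\textit{Step 1: The weighted form.} The function $\max_i|x_i|$ is $1$-Lipschitz on $\R^{dn}$ for every $n$, so $W^2F\in\HH$. The product rule gives
\[
\G_x(W^2F)=w(|x|\vee R)^2\,\G_xF+I_x,
\]
where $I_x$ has the kernels
\[
2\sqrt n\,(ww')(|x|)\,\frac x{|x|}\,\1_{\{|x|>\max_i|y_i|\}}F^{(n)}(x,y_1,\dots,y_{n-1}).
\]
Let $V_x:=w((|x|+1)\vee R)$. It is a function of the projections $\1_{\{R\leq s\}}$ with $s\geq|x|+1$, so it commutes with $\a_x$ by \eqref{eq:axioms}. The ratio $m_x:=w(|x|\vee R)^2V_x^{-2}$ satisfies $|m_x-1|\leq e^{2/L}-1\leq3/L$. With $Z_x:=V_x\G_xF$, we have
\[
\Ea(F,W^2F)=\int\la\a_xZ_x,\,m_xZ_x+V_x^{-1}I_x\ra\,\d x .
\]
Set $q:=\int\la\a_xZ_x,Z_x\ra\,\d x$, so that $q\geq\int\|Z_x\|^2\d x\geq\frac12\|W\nabla F\|^2$. Almost everywhere in $\R^{dn}$, exactly one variable is the farthest from the origin. By symmetry, the indicator in $I_x$ therefore cancels the factor $n$, and
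\[
\int\|V_x^{-1}I_x\|^2\,\d x\leq4L^{-2}e^{2/L}\|WF\|^2\leq9L^{-2}\|WF\|^2 .
\]
Consequently,
\[
|\Ea(F,W^2F)-q|\leq\frac{3\Lambda}L\big(q+\sqrt q\,\|WF\|\big)\leq\frac q4+\frac{18\Lambda^2}{L^2}\|WF\|^2 .
\]

\textit{Step 2: The semigroup.} Let $W=e^{\pm(R\wedge r)/L}$, and let $z=se^{i\vartheta}$ with $|\vartheta|\leq\pi/4$. Since $\cos\vartheta>\frac14$, the estimate \eqref{eq:locform} gives
\[
\frac{\d}{\d s}\|WP_zF\|^2\leq CL^{-2}\|WP_zF\|^2 .
\]
Hence $\|WP_zF\|\leq e^{C|z|/L^2}\|WF\|$ in this sector. Cauchy's formula on the disc $|z-t|\leq t/2$ bounds $t\|WHP_tF\|$ as claimed. Applying \eqref{eq:locform} to $P_tF$, we obtain
\[
\tfrac38\|W\nabla P_tF\|^2\leq\|WHP_tF\|\,\|WP_tF\|+CL^{-2}\|WP_tF\|^2\leq Ct^{-1}e^{Ct/L^2}\|WF\|^2 .
\]
The constants do not depend on $r$, and we let $r\to\infty$.
\end{proof}

\section{Compactness and homogenization}\label{sec:tool}

\subsection{Compactness}
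\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Let $W=1$ or $W=e^{R/L}$. On $\R^{dn}$ we have $\nabla\cdot(xW^2)\geq ndW^2$ and $|x|\leq\sqrt nR$. For a kernel $f$ of order $n$, integration by parts gives
\[
nd\int W^2|f|^2\leq2\sqrt n\int RW^2|f|\,|\nabla f| .
\]
Both inequalities in \eqref{eq:hardy} follow from the Cauchy--Schwarz inequality. On the set in the statement, the first one gives $\|(1-\Pi_n)F\|\leq Cn^{-1/4}$. In each fixed chaos, the set is relatively compact by Rellich's theorem and the decay imposed by $e^R$.
\end{proof}

\subsection{Homogenization}
We work in the original units, and begin with the resolvent. What matters is that the dependence on the order of the chaos is polynomial.

\begin{lemma}\label{lem:resolvent}
Let $\alpha':=\min\{\frac14,\frac\alpha2\}$, with $\alpha$ from Theorem~\ref{thm:GGM}. For all $n\geq1$ and $L\geq1$,
\[
\big\|\big((1+L^2H)^{-1}-(1+L^2\bar H)^{-1}\big)\Pi_n\big\|_{L^2\to L^2}\leq C\sqrt n\,L^{-\alpha'/2}.
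\]
\end{lemma}
\begin{proof}
\textit{Step 1: Setting up.} Let $F=\Pi_nF$ be real with $\|F\|=1$. Put $U:=(1+L^2H)^{-1}F$ and $\bar U:=(1+L^2\bar H)^{-1}F$. The spectral theorem and Plancherel's identity give
\begin{equation}\label{eq:apriori}
\|U\|,\quad L\|\nabla U\|,\quad \|\bar U\|,\quad L\|\nabla\bar U\|,\quad L^2\|\nabla^2\bar U\|\ \leq1,
\end{equation}
where $\|\nabla^2\bar U\|^2$ is the sum of the squared $L^2$ norms of all second derivatives of all kernels. Choose $\ell=3^m$ with $\ell\leq\sqrt L<3\ell$, and set
\[
\ep:=\ell/L,\qquad \delta:=n\sqrt\ep+\ell^{-\alpha}\leq CnL^{-\alpha'}.
\]
We shall prove $\|U-\bar U\|^2\leq C\delta$, and we may assume that $\delta\leq1$. Below, $z$ ranges over $\ell\mathbb Z^d$ and $\square_z:=z+\square$.

\textit{Step 2: Slopes that are independent of their cube.} Let $\xi_z\in(L^2)^d$ be the average of $\G_x\bar U$ over $x\in\square_z$. By \eqref{eq:apriori} and the inequalities of Jensen and Poincar\'e,
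\[
\sum_z\ell^d\big(\|\xi_z\|^2+L^2\|\nabla\xi_z\|^2\big)\leq2L^{-2},\qquad \sum_z\int_{\square_z}\|\G_x\bar U-\xi_z\|^2\,\d x\leq C\ep^2L^{-2}.
\]
Let $N_z$ multiply a kernel by the number of its variables that lie in $Q_{5\ell}(z)$. Apply the one-dimensional bound $\sup|f|^2\leq L^{-1}\int(|f|^2+L^2|f'|^2)$ in the first coordinate of each variable. This gives $\|N_z^{1/2}\xi_z\|^2\leq5\ep(n\|\xi_z\|^2+L^2\|\nabla\xi_z\|^2)$, and so
\[
\sum_z\ell^d\|N_z^{1/2}\xi_z\|^2\leq Cn\ep L^{-2}.
\]
Take a smooth $\zeta_z:\Rd\to[0,1]$ that vanishes on $Q_{3\ell}(z)$, equals $1$ outside $Q_{5\ell}(z)$, and satisfies $|\nabla\zeta_z|\leq C/\ell$. Define $p_z$ by multiplying each kernel $\xi_z^{(k)}$ by $\zeta_z^{\otimes k}$. Then $p_z=\Pi_{n-1}p_z$, and $p_z$ depends only on the configuration outside $Q_{3\ell}(z)$. Moreover,
\[
\|\xi_z-p_z\|\leq\|N_z^{1/2}\xi_z\|,\qquad \|\nabla p_z\|\leq\|\nabla\xi_z\|+C\ell^{-1}\|N_z^{1/2}\xi_z\|.
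\]
Hence $\sum_z\ell^d\|p_z\|^2\leq L^{-2}$, and
\begin{equation}\label{eq:slopes}
\sum_z\int_{\square_z}\|\G_x\bar U-p_z\|^2\,\d x+\sum_z\ell^{d+2}\|\nabla p_z\|^2\leq Cn\ep L^{-2}.
\end{equation}
In particular,
\begin{equation}\label{eq:slopeenergy}
\sum_z\ell^d\la p_z,\ab p_z\ra\leq\Eb(\bar U)+C\delta L^{-2}.
\end{equation}

\textit{Step 3: Lower bound on the energy.} Let $G$ be smooth, bounded and local. The coefficients $(\a_x)_{x\in\square_z}$ depend only on the configuration in $Q_{3\ell}(z)$. Freeze the configuration outside this cube, and apply \eqref{eq:nustar} in $\square_z$ to $\sqrt\rho\,G$, with $q=\ab p_z$. The Mecke formula and Theorem~\ref{thm:GGM} give
\[
\int_{\square_z}\big(2\la\ab p_z,\G_xG\ra-\la\a_x\G_xG,\G_xG\ra\big)\,\d x\leq\ell^d\big(\la p_z,\ab p_z\ra+C\ell^{-\alpha}\|p_z\|^2\big).
\]
By density this also holds for $G=U$. Summing over $z$ and using \eqref{eq:apriori}--\eqref{eq:slopeenergy}, we obtain
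\begin{equation}\label{eq:lower}
\Ea(U)\geq2\Eb(\bar U,U)-\Eb(\bar U)-C\delta L^{-2}.
\end{equation}

\textit{Step 4: Upper bound on the energy.} Let $\phi_z$ be the vector of centered minimizers of \eqref{eq:nu} for $p=\mathbf e_1,\dots,\mathbf e_d$, translated to $\square_z$ and divided by $\sqrt\rho$. It is $\F_{\square_z}$-measurable. For $p\in\Rd$, write $M_z(x)p:=p+\G_x(p\cdot\phi_z)$. The minimizer is linear in $p$, so the Mecke formula gives
\begin{equation}\label{eq:corrector}
\int_{\square_z}\la\a_xM_z(x)p,M_z(x)p\ra\,\d x=\ell^d\,p\cdot\ab(\square)p .
\end{equation}
Thus $\|\nabla\phi_z\|^2\leq C\ell^d$. The kernels of $\phi_z$ belong to $H^1_0(\square_z^k)$, so $\|\phi_z\|^2\leq C\ell^{d+2}$.

We need the following inequality. If each $b_z=\Pi_{n-1}b_z$ depends only on the configuration outside $\square_z$, then
\begin{equation}\label{eq:ortho}
\Big\|\sum_zb_z\cdot\phi_z\Big\|^2\leq Cn\,\ell^{d+2}\sum_z\|b_z\|^2 .
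\end{equation}
To prove it, decompose $L^2$ orthogonally according to the set $\mathcal S$ of cubes occupied by the variables of a kernel. The product $b_z\cdot\phi_z$ has components only on sets with $\square_z\in\mathcal S$ and $|\mathcal S|\leq n$. So at most $n$ terms of the sum contribute to each component. Then \eqref{eq:ortho} follows from the Cauchy--Schwarz inequality and the independence of $b_z$ and $\phi_z$.

Define $V:=\bar U+\sum_zp_z\cdot\phi_z$. By \eqref{eq:ortho}, $\|V-\bar U\|\leq C\sqrt n\,\ep\leq C\delta$. Since $p_z$ and $\phi_z$ depend on disjoint regions, for $x\in\square_z$ we have
\[
\G_xV=M_z(x)p_z+(\G_x\bar U-p_z)+\sum_{z'}\sum_{i=1}^d\phi_{z',i}\,\G_xp_{z',i}.
\]
Apply \eqref{eq:ortho} to the last sum for each $x$, and then use \eqref{eq:slopes}. The last two terms have squared norm at most $Cn^2\ep L^{-2}$ in $L^2(\d x\otimes\Pr)$. The same estimates, applied to the tails of the series, show that it converges in $\HH$. As $p_z$ is independent of $\phi_z$ and of $(\a_x)_{x\in\square_z}$, the first term has energy $\sum_z\ell^d\la p_z,\ab(\square)p_z\ra$ by \eqref{eq:corrector}. Theorem~\ref{thm:GGM} and \eqref{eq:slopeenergy} now give
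\begin{equation}\label{eq:upper}
\Ea(V)\leq\Eb(\bar U)+C\delta L^{-2}.
\end{equation}

\textit{Step 5: Comparison.} The function $U$ minimizes $\mathcal J(G):=L^2\Ea(G)+\|G\|^2-2\la F,G\ra$. The equation for $\bar U$ reads $L^2\Eb(\bar U,G)=\la F-\bar U,G\ra$ for all $G\in\HH$. Put $\bar{\mathcal J}:=-L^2\Eb(\bar U)-\|\bar U\|^2$. Then \eqref{eq:lower} and \eqref{eq:upper} yield
\[
\bar{\mathcal J}+\|U-\bar U\|^2-C\delta\leq\mathcal J(U)\leq\mathcal J(V)\leq\bar{\mathcal J}+C\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
Let $H_L:=L^2S_LHS_L^{-1}$, $s:=b^2-1\in[3,15]$, and $B:=e^{-sH_L}-e^{-s\bar H}$. Then $T_{L,b}-T_b=S_bB$. Fix $F\in X$ with $\|F\|_X=1$.

\textit{Step 1: Low chaos.} Put $A:=(1+H_L)^{-1}$ and $\bar A:=(1+\bar H)^{-1}$. The function $r\mapsto e^{-s(1/r-1)}$ on $(0,1]$ extends to some $\varphi\in C_c^\infty(\R)$, with bounds uniform in $s$, and $B=\varphi(A)-\varphi(\bar A)$. We combine Fourier inversion for $\varphi$ with the identity
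\[
e^{ikA}-e^{ik\bar A}=i\int_0^ke^{i(k-r)A}(A-\bar A)e^{ir\bar A}\,\d r .
\]
Since $\Pi_n$ commutes with $\bar A$ and $S_L$, Lemma~\ref{lem:resolvent} gives
\[
\|B\Pi_nF\|\leq C\|(A-\bar A)\Pi_n\|_{L^2\to L^2}\leq C\sqrt n\,L^{-\alpha'/2}.
\]

\textit{Step 2: High chaos.} Let $\|G\|=1$ and $G':=e^{-R}BG$. The spectral theorem gives $\|BG\|+\|\nabla BG\|\leq C$, hence $\|RG'\|+\|\nabla G'\|\leq C$. By \eqref{eq:hardy},
\[
|\la B(1-\Pi_n)F,G\ra|=|\la e^RF,(1-\Pi_n)G'\ra|\leq Cn^{-1/4}.
\]

\textit{Step 3: Restoring the weight.} Taking $n=\lceil L^{\alpha'/2}\rceil$ in the two previous steps gives $\|BF\|\leq CL^{-\alpha'/8}$. Also $\|e^RBF\|\leq C$ by \eqref{eq:loc}. As $b\geq2$,
\[
\|S_bBF\|_X\leq\|e^{R/2}BF\|\leq\|e^RBF\|^{1/2}\|BF\|^{1/2}\leq CL^{-\alpha'/16}.
\]
This proves the proposition with $\theta=\alpha'/16$.
\end{proof}

\end{document}
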